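\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Green's Theorem for Incomplete Linear Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $p\ge 0$ and $c\ge 1$, we prove that a $(p+c)$-very ample linear series of codimension $c$ and degree at least $2g+1+p+2c$ on a curve of genus $g$ satisfies property $N_p$. Both bounds are optimal. It follows that, in degree at least $3g+1$, every isomorphic projection from a point has Green--Lazarsfeld index equal to the secant rank of the point minus three. This answers a question of Han and Park. We also prove analogues for Veronese re-embeddings of arbitrary projective schemes and for general canonical curves.
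\end{abstract}

\maketitle

\section{Introduction}
\begin{definition}
Let $X$ be a projective scheme over $\Cb$, let $L$ be an ample line bundle, and let $V\subset H^0(X,L)$ be a base point free subspace. We say that $V$ \emph{satisfies $N_p$} if the graded $\Sym V$-module
\begin{equation*}
    R_V:=\Cb\oplus V\oplus\bigoplus_{t\ge 2}H^0(X,L^{t})
\end{equation*}
has $\operatorname{Tor}_i^{\Sym V}(R_V,\Cb)_{i+j}=0$ for all $i\le p$ and $j\ge 2$. We say that $V$ is \emph{$e$-very ample} if it surjects onto $H^0(L|_Y)$ for each subscheme $Y$ of length $e+1$.
\end{definition}

Property $N_0$ says that $R_V$ is the homogeneous coordinate ring of the image of $X$. For $p\ge1$, property $N_p$ adds the condition usually called $N_{2,p}$: the ideal of the image is generated by quadrics, and its first $p-1$ modules of syzygies are generated by linear ones. The \emph{Green--Lazarsfeld index} is the largest $p$ for which $N_{2,p}$ holds, or $0$ if there is none.

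Let $C$ be a smooth projective curve of genus $g$, and let $L$ have degree $d$. Green \cite[Theorem 4.a.1]{Green} proved that the \emph{complete} series $H^0(C,L)$ satisfies $N_p$ when $d\ge 2g+1+p$. In this article, we extend his theorem to incomplete series, that is, to projections of $C\subset\Pb^{d-g}$. For a point $q\in\Pb^{d-g}$, write $C_q$ for the projection from $q$. Write $\rk(q)$ for the least $s$ such that $q$ lies in the closure of the union of the spans of $s$ points of $C$. The projection is an isomorphism onto $C_q$ when $\rk(q)\ge 3$.

\begin{theorem}\label{thm:main}
Let $C$ be a smooth complex projective curve of genus $g$, and let $L$ be a line bundle of degree $d\ge 2g+1$.
\begin{enumerate}
    \item Let $p\ge 0$, and let $V\subset H^0(C,L)$ have codimension $c\ge1$. If $V$ is $(p+c)$-very ample and
    \begin{equation*}
        d\ge 2g+1+p+2c,
    \end{equation*}
    then $V$ satisfies $N_p$.
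    \item Every point $q$ with $3\le\rk(q)\le d-2g$ satisfies
    \begin{equation}\label{eq:index}
        \ind(C_q)=\rk(q)-3.
    \end{equation}
    If $d\ge 3g+1$, then \eqref{eq:index} holds for every $q$ with $\rk(q)\ge3$.
\end{enumerate}
Moreover, for every $p\ge0$ and $c\ge 1$, part (1) becomes false if either the degree bound or the order of very ampleness is lowered by one.
\end{theorem}

The method also applies to other embeddings. The \emph{cactus rank} of a point $q$ with respect to an embedded scheme $X$ is the least length of a finite subscheme of $X$ whose span contains $q$.

\begin{theorem}\label{thm:other}
Let $p\ge0$.
\begin{enumerate}
    \item Let $X\subset\Pb^n$ be a closed subscheme whose ideal sheaf is $m$-regular, with $m\ge1$. Re-embed $X$ by $\Oc_X(d)$, where
    \begin{equation*}
        d\ge p+2+\max\{p+3,m\}.
    \end{equation*}
    The projection from a point $q\notin X$ satisfies $N_p$ if and only if $q$ has cactus rank at least $p+3$.
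    \item The projection of a general canonical curve of genus $g\ge 4p+8$ from a general point satisfies $N_p$.
\end{enumerate}
\end{theorem}

Park \cite{Park} proved \eqref{eq:index} for rational normal curves, and Han and Park \cite{HP} ask whether it extends to positive genus. They deduce the inequality $\ind(C_q)\le\rk(q)-3$ from work of Eisenbud, Green, Hulek and Popescu \cite{EGHP}, and they prove equality when $g=1$ and $q$ is general among the points of its rank. In higher genus, Lee and Park \cite{LP} obtained $N_{2,p}$ for a general center when $d$ is large compared to $p$. The case $(p,c)=(0,1)$ of Theorem \ref{thm:main}(1) follows from work of Alzati and Russo \cite{AR}. For larger $c$, the earlier results that we know of bound the regularity in terms of $c$, or concern the module $\bigoplus_t H^0(L^t)$ rather than the coordinate ring \cite{Noma,KP,CKP}.

Han and Park also ask which varieties of higher dimension behave as curves do. They note that the cubic Veronese surface does, by \cite{CC}, and that certain scrolls do not. Theorem \ref{thm:other}(1) shows that, for given $p$, every projective scheme does after an explicit re-embedding, once secant rank is replaced by cactus rank. For canonical curves, Li expects $N_p$ whenever $g\ge\max\{9,2p+7\}$ \cite{Li1}, and has proved $N_1$ for $g\ge8$ \cite{Li2}. Theorem \ref{thm:other}(2) gives a linear bound for all $p$, but it falls short of the expected bound by a factor of about two.

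\section{Preliminaries on Symmetric Products}
We compute syzygies on symmetric products, following Voisin \cite{V1} and Ein and Lazarsfeld \cite{EL}. Let $C$ be a smooth projective curve of genus $g$, with canonical bundle $K$. Denote by $C_a$ its $a$-th symmetric product, so that $C_0$ is a point. For a line bundle $B$ on $C$, let $B^{[a]}$ be the bundle on $C_a$ with fiber $H^0(B|_Y)$ at $Y$, and set $N_B:=\det B^{[a]}$. We use the following standard facts (cf.\ \cite[Section 3]{ENP}). The canonical bundle of $C_a$ is $N_K$. For $x\in C$, twisting $N_B$ by minus the divisor $x+C_{a-1}$ gives $N_{B(-x)}$. Finally,
\begin{equation}\label{eq:kunneth}
    H^t(C_a,N_B)\cong\Lambda^{a-t}H^0(B)\otimes\Sym^tH^1(B).
\end{equation}

Now fix a line bundle $L$ of degree $d$, and put $W:=H^0(C,L)$. For $a\le d-2g+1$, we have $H^1(L(-Y))=0$ for all $Y\in C_a$, and we define a vector bundle $M_a$ by
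\begin{equation*}
    0\to M_a\to W\otimes\Oc_{C_a}\to L^{[a]}\to 0.
\end{equation*}
It has rank $d-g+1-a$ and determinant $N_L^{-1}$. Denote by $D\subset C_a\times C_b$ the divisor of pairs with a point in common. Its restriction to $\{Y\}\times C_b$ is $\sum_{x\in Y}(x+C_{b-1})$.

\begin{lemma}\label{lemma:product}
Let $a\le d-2g+1$. For every line bundle $B$ on $C$ and all $b,t\ge0$, we have
\begin{equation*}
    H^t(C_a,\Lambda^bM_a\otimes N_B)\cong H^t\bigl(C_a\times C_b,(N_B\boxtimes N_L)(-D)\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
The line bundle $(\pr_2^*N_L)(-D)$ restricts to $N_{L(-Y)}$ on $\{Y\}\times C_b$. By \eqref{eq:kunneth}, this restriction has no higher cohomology, and its sections are $\Lambda^bH^0(L(-Y))\subset\Lambda^bW$. By base change, the derived direct image on $C_a$ is the subbundle $\Lambda^bM_a$ of $\Lambda^bW\otimes\Oc_{C_a}$. Now apply the projection formula.
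\end{proof}

We also need a form of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{lemma:acyclic}
Let $\Kc$ be a perfect complex on a smooth variety, and let $t_0$ be an integer. Suppose that, for each $t<t_0$, the closed set $\{y : H^t(\Kc\otimes^{\mathbf L}\kappa(y))\ne0\}$ has codimension at least $t_0-t$. Then $\Hc^t(\Kc)=0$ for all $t<t_0$.
\end{lemma}
\begin{proof}
Let $t$ be minimal with $\Hc^t(\Kc)\neq0$, and suppose that $t<t_0$. Let $y$ be a generic point of the support of $\Hc^t(\Kc)$, of codimension $e$. Over the regular local ring at $y$, self-duality of the Koszul resolution of $\kappa(y)$ gives
\begin{equation*}
    H^{t-e}(\Kc\otimes^{\mathbf L}\kappa(y))\cong\operatorname{Ext}^t(\kappa(y),\Kc_y)\cong\operatorname{Hom}(\kappa(y),\Hc^t(\Kc)_y)\ne0.
\end{equation*}
The hypothesis now gives $e\ge t_0-t+e$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:vanishing}
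Let $k,c\ge1$, and suppose that $d\ge 2g+k+c$. Then
\begin{equation*}
    H^i(C_k,\Lambda^{c+i}M_k\otimes N_L)=0\quad\text{for all } i\ge1.
\end{equation*}
\end{proposition}
\begin{proof}
We may assume that $i\le k$. Set $j:=c+i$. Both $j$ and $k$ are at most $d-2g$, so two applications of Lemma \ref{lemma:product} identify our group with $H^i(C_j,\Lambda^kM_j\otimes N_L)$. Set
\begin{equation*}
    u:=\operatorname{rank}M_j-k=d-g+1-j-k.
\end{equation*}
If $u<0$, there is nothing to prove. Otherwise $\Lambda^kM_j^\vee\otimes N_L^{-1}\cong\Lambda^uM_j$. By Serre duality and Lemma \ref{lemma:product}, the dual of our group is
\begin{equation}\label{eq:dual}
    H^c(C_j,\Lambda^uM_j\otimes N_K)\cong H^c\bigl(C_j\times C_u,(N_K\boxtimes N_L)(-D)\bigr).
\end{equation}
We compute the right side by projecting to $C_u$. Consider the perfect complex
\begin{equation*}
    \Kc:=R\pr_{2*}\bigl((\pr_1^*N_K)(-D)\bigr).
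\end{equation*}
Its derived fiber at $Y\in C_u$ has cohomology groups $H^t(C_j,N_{K(-Y)})$. Let $t\le c$, so that $j-t\ge1$. By \eqref{eq:kunneth}, the $t$-th group vanishes unless $h^0(K(-Y))\ge j-t$.

The pairs consisting of an effective canonical divisor and a subdivisor $Y$ of degree $u$ form a variety of dimension at most $g-1$. Its fiber over $Y$ has dimension $h^0(K(-Y))-1$. Hence the locus where $h^0(K(-Y))\ge j-t$ has dimension at most $g-j+t$. Its codimension in $C_u$ is at least
\begin{equation*}
    u-g+j-t=d-2g+1-k-t\ge c+1-t.
\end{equation*}
Lemma \ref{lemma:acyclic}, with $t_0=c+1$, shows that $\Hc^t(\Kc)=0$ for $t\le c$. Therefore \eqref{eq:dual} vanishes.
\end{proof}

\begin{remark}
Related vanishing theorems for exterior powers of $M_k$, under different hypotheses, appear in \cite[Theorem 4.1]{ENP} and \cite{DNP}. Exchanging the two factors of $C_a\times C_b$ is a familiar device in this circle of ideas. The last step above is modeled on Green's vanishing theorem \cite[Theorem 3.a.1]{Green}.
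\end{remark}

\section{Evaluating Syzygies at the Center of Projection}
\begin{definition}
Let $X$ be a projective scheme with a line bundle $L$, and put $W:=H^0(X,L)$. Denote by $Z_k$ the kernel of the Koszul differential
\begin{equation*}
    \Lambda^kW\otimes W\to\Lambda^{k-1}W\otimes H^0(X,L^2).
\end{equation*}
For a subspace $V\subset W$, the \emph{evaluation map}
\begin{equation*}
    \ep_k\colon Z_k\to\Lambda^kW\otimes(W/V)
\end{equation*}
reduces the second factor modulo $V$.
\end{definition}

We represent a point $q$ by a nonzero functional on $W$, so that projection from $q$ corresponds to $V=\ker q$. In this case $\ep_k$ is onto exactly when $\Omega=0$ is the only form $\Omega\in\Lambda^kW^\vee$ for which $\Omega\otimes q$ annihilates $Z_k$. This section is devoted to the following statement.

\begin{theorem}[Evaluating Syzygies]\label{thm:eval}
Let $k\ge2$. The map $\ep_k$ is surjective in each of the following situations.
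\begin{enumerate}
    \item $X$ is a smooth curve of genus $g$, the subspace $V$ is $(k-1)$-very ample of codimension $c\ge1$, and $\deg L\ge2g+k+c$.
    \item $X\subset\Pb^n$ has $m$-regular ideal sheaf, $L=\Oc_X(d)$ with $d\ge k+\max\{k+1,m\}$, and $V=\ker q$ for a point $q$ of cactus rank greater than $k$.
    \item $X$ is a general curve of genus $g\ge4k$, $L=K$, and $V$ is a general hyperplane.
\end{enumerate}
\end{theorem}

\subsubsection*{1. Curves of Large Degree}
\begin{proof}[Proof of Theorem \ref{thm:eval}(1)]
Write $C=X$. By \eqref{eq:kunneth}, we have $H^0(C_k,N_L)=\Lambda^kW$. A section of $M_k\otimes N_L$ is therefore a tensor $\sum\sigma\otimes w\in\Lambda^kW\otimes W$. Viewing each $\sigma$ as an alternating section on $C^k$, we have
\begin{equation*}
    \sum\sigma(x_1,\ldots,x_k)\,w(x_1)=0
\end{equation*}
for all distinct $x_1,\ldots,x_k\in C$. Up to sign, the left side is the value of the Koszul differential of the tensor. Thus $H^0(M_k\otimes N_L)\subset Z_k$.

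Set $T:=W/V$. Since $V\otimes\Oc\to L^{[k]}$ is surjective, so is $M_k\to T\otimes\Oc$. The Buchsbaum--Rim complex of the latter map is then exact. After trivializing $\det T$, it reads
\begin{equation*}
    \cdots\to\Lambda^{c+i}M_k\otimes\Sym^{i-1}T^\vee\to\cdots\to\Lambda^{c+1}M_k\to M_k\to T\otimes\Oc\to0.
\end{equation*}
Twist it by $N_L$. By Proposition \ref{prop:vanishing}, the kernel of $M_k\otimes N_L\to T\otimes N_L$ has no $H^1$. Hence $H^0(M_k\otimes N_L)$ surjects onto $\Lambda^kW\otimes T$.
\end{proof}

\subsubsection*{2. Veronese Re-embeddings}
Let $S$ be the homogeneous coordinate ring of $\Pb^n$. In situation (2), we have $W=S_d/(I_X)_d$, and we regard $q$ as a functional on $S_d$. The first lemma is essentially due to Buczy\'nska and Buczy\'nski \cite{BB}.

\begin{lemma}\label{lemma:cat}
In situation (2), the pairing $S_k\times S_{d-k}\to\Cb$ given by $(a,b)\mapsto q(ab)$ has rank at least $k+1$.
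\end{lemma}
\begin{proof}
Let $A\subset S$ be the ideal with $A_j=\{a : q(aS_{d-j})=0\}$ for $j\le d$, and let $h$ be the Hilbert function of $S/A$. Then $h(j)=h(d-j)$, and the rank in question is $s:=h(k)$. Suppose that $s\le k$.

By Macaulay's theorem \cite[Theorem 4.2.10]{BH}, a Hilbert function which is at most $k$ in degree $k$ is non-increasing from there on. By symmetry, $h(j)=s$ for $k\le j\le d-k$, and this range includes $k+1$. Let $J\subset A$ be the ideal generated by $A_k$. Then $S/J$ has dimension $s$ in degrees $k$ and $k+1$. By Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH}, it has dimension $s$ in all higher degrees. So $J$ defines a scheme $Y$ of length $s$. Such a scheme imposes independent conditions in degrees at least $s-1$, so $J_j=(I_Y)_j$ for $j\ge k$.

Since $q$ annihilates $J_d$, it lies in the span of $Y$. Moreover,
\begin{equation*}
    (I_X)_{d-k}\subset A_{d-k}=(I_Y)_{d-k}.
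\end{equation*}
As $d-k\ge m$, this gives $Y\subset X$. Thus $q$ has cactus rank at most $k$, contrary to our assumption.
\end{proof}

The second lemma uses the argument behind McKay's propagation theorem \cite{McKay}, in the form given by Ikenmeyer \cite{Ik}.

\begin{lemma}\label{lemma:mckay}
Let $e\ge k$. If $\Omega\in\Lambda^kS_e^\vee$ restricts to zero on $\ell S_{e-1}$ for every $\ell\in S_1$, then $\Omega=0$.
\end{lemma}
\begin{proof}
Consider the polynomial $\Phi:=\Omega(x_1^e,\ldots,x_k^e)$ in the vector variables $x_i\in S_1$. Let $y$ be another such variable, and let $D_i$ be the derivative with respect to $x_i$ in the direction $y$. The hypothesis gives $D_k\cdots D_1\Phi=0$.

The operator $D_i$ is the lowering operator of the copy of $\mathfrak{sl}_2$ which acts on the pair $(x_i,y)$. It is therefore injective on bihomogeneous polynomials whose degree in $x_i$ exceeds their degree in $y$. The polynomial $D_{i-1}\cdots D_1\Phi$ has degree $e$ in $x_i$ and degree $i-1<e$ in $y$. By descending induction on $i$, we get $\Phi=0$. Since $e$-th powers span $S_e$, the lemma follows.
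\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eval}(2)]
For $a,a'\in S_k$ and $b_0,\ldots,b_k\in S_{d-k}$, the tensor
\begin{equation*}
    \sum_{i=0}^k(-1)^i\,ab_0\wedge\cdots\wedge\widehat{ab_i}\wedge\cdots\wedge ab_k\otimes a'b_i
\end{equation*}
lies in $Z_k$, because the terms of its differential cancel in pairs. These are the cycles of Green and Lazarsfeld \cite[Appendix]{Green}.

Suppose that $\Omega\otimes q$ annihilates $Z_k$. Let $\Omega_a\in\Lambda^kS_{d-k}^\vee$ be the pullback of $\Omega$ under multiplication by $a$, and let $q_{a'}\in S_{d-k}^\vee$ be the pullback of $q$ under multiplication by $a'$. Evaluating on the cycles above, we find that
\begin{equation*}
    q_{a'}\wedge\Omega_a=0\quad\text{for all }a,a'\in S_k.
\end{equation*}
By Lemma \ref{lemma:cat}, the $q_{a'}$ span a space of dimension at least $k+1$. A nonzero $k$-form cannot be divisible by $k+1$ independent covectors, so $\Omega_a=0$ for all $a$. Take $a$ to be a product of $k$ linear forms, and remove the factors one at a time by Lemma \ref{lemma:mckay}, with $e=d-k+1,\ldots,d$. We conclude that $\Omega=0$.
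\end{proof}

\subsubsection*{3. Canonical Curves}
We begin with some linear algebra. The isomorphism in the proof of the second claim goes back to Voisin \cite{V1}.

\begin{lemma}\label{lemma:skew}
Let $H$ and $W$ be vector spaces of dimensions $n+1$ and $2n-1$. Let $\mu\colon\Lambda^2H\to W$ be a linear map such that $\mu(s\wedge t)\neq0$ whenever $s\wedge t\ne0$.
\begin{enumerate}
    \item For general $q\in W^\vee$, the skew form $q\circ\mu$ has kernel of dimension at most one.
    \item If $k\le n$, and $\Omega\in\Lambda^kW^\vee$ restricts to zero on $\mu(s\wedge H)$ for every $s\in H$, then $\Omega=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a linear space of skew forms, every member restricts to zero on the kernel of a member of maximal rank; otherwise a small perturbation would increase the rank. So if $s$ and $t$ lie in the kernel of a general $q\circ\mu$, then $\mu(s\wedge t)=0$. This proves (1).

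Let $\Qc:=(H\otimes\Oc)/\Oc(-1)$ on the space $\Pb^n$ of lines in $H$. By hypothesis, $\mu$ embeds $\Qc(-1)$ as a subbundle of $W\otimes\Oc$, with fibers $\mu(s\wedge H)$. The Eagon--Northcott complex of the dual surjection resolves the kernel of
\begin{equation}\label{eq:EN}
    \Lambda^nW^\vee\otimes\Oc\to\det(\Qc(-1))^\vee
\end{equation}
by the bundles $\Lambda^{n+j}W^\vee\otimes(\Sym^j\Qc)(-j)$, for $1\le j\le n-1$. These have no cohomology, because of the exact sequences
\begin{equation*}
    0\to\Sym^{j-1}H\otimes\Oc(-j-1)\to\Sym^jH\otimes\Oc(-j)\to(\Sym^j\Qc)(-j)\to0.
\end{equation*}
So \eqref{eq:EN} is an isomorphism on global sections. For $\Omega$ as in (2), it sends $\Omega\wedge\eta$ to zero for every $\eta\in\Lambda^{n-k}W^\vee$. Hence $\Omega\wedge\eta=0$ for all $\eta$, and $\Omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eval}(3)]
Let $\Sigma$ be a K3 surface whose Picard group is generated by a very ample line bundle $L$ with $L^2=2g-2$. Set $n:=\lfloor g/2\rfloor+1$. We use two known facts.
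\begin{enumerate}
    \item[(a)] There is a rank two bundle $E$ on $\Sigma$ with $\det E=L$, $h^0(E)=n+1$ and $h^0(E^\vee)=0$. It is the bundle attached to a pencil of minimal degree on a smooth curve in $|L|$ \cite{Laz}.
    \item[(b)] The canonical series of a smooth curve in $|L|$ satisfies $N_i$ for $i<\lfloor(g-1)/2\rfloor$ \cite{Laz,V1,V2,AF}. In particular, it satisfies $N_{k-1}$.
\end{enumerate}
Put $H:=H^0(E)$. Two independent sections of $E$ have nonzero determinant. Otherwise they would lie in a subsheaf isomorphic to $L^a$ with $a\ge1$, whereas $E\otimes L^{-1}\cong E^\vee$ has no sections.

If $g$ is even, set $Y:=\Sigma$. If $g$ is odd, then $h^0(\Sigma,L)=2n$, while the determinants of pairs of sections form a cone of dimension at most $2n-1$. In this case, let $Y\in|L|$ be a smooth curve whose equation lies outside this cone. In both cases $W:=H^0(Y,L)$ has dimension $2n-1$, and Lemma \ref{lemma:skew} applies to the determinant map $\mu\colon\Lambda^2H\to W$.

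Let $q\in W^\vee$ be general. For $s,t_1,\ldots,t_{k+2}\in H$, put $w_i:=\mu(s\wedge t_i)$. By the Pl\"ucker relations, the tensor
\begin{equation*}
    \sum_{i<j}(-1)^{i+j}\,w_1\wedge\cdots\wedge\widehat{w_i}\wedge\cdots\wedge\widehat{w_j}\wedge\cdots\wedge w_{k+2}\otimes\mu(t_i\wedge t_j)
\end{equation*}
lies in $Z_k$ (cf.\ \cite{KS}). Suppose that $\Omega\otimes q$ annihilates $Z_k$, and let $\Omega_s\in\Lambda^kH^\vee$ be the pullback of $\Omega$ under $t\mapsto\mu(s\wedge t)$. Evaluating on these cycles gives $\Omega_s\wedge(q\circ\mu)=0$.

By Lemma \ref{lemma:skew}(1), the form $q\circ\mu$ has rank $2\rho$, where
\begin{equation*}
    \rho=\lfloor(n+1)/2\rfloor=\lfloor g/4\rfloor+1>k.
\end{equation*}
Wedging with a skew form of rank $2\rho$ is injective in degrees less than $\rho$. Hence $\Omega_s=0$ for all $s$, and $\Omega=0$ by Lemma \ref{lemma:skew}(2). Thus $\ep_k$ is onto for $Y$ and $q$. When $g$ is even, restricting cycles shows that the same holds for a smooth hyperplane section of $\Sigma$ through $q$.

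We now have a canonical curve satisfying $N_{k-1}$, and a point $q$ for which $\ep_k$ is onto. On the open set of curves satisfying $N_{k-1}$, the Koszul complex
\begin{equation*}
    0\to Z_k\to\Lambda^kH^0(K)\otimes H^0(K)\to\cdots\to H^0(K^{k+1})\to0
\end{equation*}
is exact, so the spaces $Z_k$ form a vector bundle. Surjectivity of $\ep_k$ is therefore an open condition on the curve and the point. As the moduli space of curves is irreducible, the result follows.
\end{proof}

\section{Syzygies of Projections}
We now deduce Theorems \ref{thm:main} and \ref{thm:other} from Theorem \ref{thm:eval}. The link is a pair of long exact sequences, which we recall first.

\subsubsection*{Review of Koszul Cohomology}
For a graded $\Sym V$-module $P$, write $K_{i,j}(P,V)$ for $\operatorname{Tor}^{\Sym V}_i(P,\Cb)_{i+j}$. This is the homology of the Koszul complex at $\Lambda^iV\otimes P_j$. Let $L$ be ample on $X$, let $W:=H^0(X,L)$, and let $R:=R_W$. Let $V\subset W$ be base point free. The module $R/R_V$ is $W/V$, placed in degree one. Hence $K_{p,j}(R_V,V)$ injects into $K_{p,j}(R,V)$ for $j\ge3$, and we have an exact sequence
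\begin{equation}\label{eq:les}
    K_{p+1,1}(R,V)\xrightarrow{\ \alpha\ }\Lambda^{p+1}V\otimes(W/V)\to K_{p,2}(R_V,V)\to K_{p,2}(R,V).
\end{equation}
Next, let $U\subset U'\subset W$, with $U$ a hyperplane in $U'$. The sequences $0\to\Lambda^{i+1}U\to\Lambda^{i+1}U'\to\Lambda^iU\to0$ give exact sequences
\begin{equation}\label{eq:hyperplane}
    K_{i+1,j}(R,U')\to K_{i,j}(R,U)\to K_{i,j+1}(R,U).
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $V\subset W$ be base point free of codimension $c$. If $W$ satisfies $N_{p+c}$ and $\ep_{p+c+1}$ is surjective, then $K_{p,j}(R_V,V)=0$ for all $j\ge2$.
\end{proposition}
\begin{proof}
We first show that $K_{p,j}(R,V)=0$ for $j\ge2$; this step is known \cite{KP,CKP}. If $U$ is base point free, then $R$ is finite over $\Sym U$, so $K_{i,j}(R,U)=0$ for large $j$. By \eqref{eq:hyperplane} and descending induction on $j$, the vanishing of $K_{i+1,j}(R,U')$ for all $j\ge2$ implies that of $K_{i,j}(R,U)$ for all $j\ge2$. We apply this $c$ times, along a flag from $W$ to $V$.

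It remains to show that the map $\alpha$ in \eqref{eq:les} is onto. Contraction with a basis of $(W/V)^\vee$ is a surjection $\iota\colon\Lambda^{p+c+1}W\to\Lambda^{p+1}V$. Contractions commute with the Koszul differential up to sign, so $\iota\otimes1$ carries $Z_{p+c+1}$ to cycles in $\Lambda^{p+1}V\otimes W$. The image of $\alpha$ therefore contains the image of $(\iota\otimes1)\circ\ep_{p+c+1}$, which is everything.
\end{proof}

In the other direction, we have two obstructions. The first is a version of \cite[Theorem 1.1]{EGHP}.

\begin{lemma}\label{lemma:obstruction}
Let $V\subset W$ be base point free, and let $\Gamma\subset X$ be a finite subscheme. Suppose that the images $\overline V\subset\overline W$ of $V$ and $W$ in $H^0(L|_\Gamma)$ are different. Then $K_{p,2}(R_V,V)\ne0$ in either of the following cases.
\begin{enumerate}
    \item $\dim\overline V=p+1$.
    \item $\Gamma$ consists of $m=2e+2-p$ reduced points, where $e\ge p$. In some trivialization of $L|_\Gamma$, the space $\overline V\subset\Cb^m$ consists of the values of the polynomials of degree at most $e$ at distinct numbers $t_1,\ldots,t_m$.
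\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:les}, it suffices to find a nonzero functional on $\Lambda^{p+1}\overline V\otimes(\overline W/\overline V)$ which vanishes on the images of all Koszul cycles in $\Lambda^{p+1}\overline V\otimes\overline W$.

In case (1), a cycle has the form $\sigma\otimes w$, where $\sigma$ generates $\det\overline V$ and $\overline V\cdot w=0$. Since $V$ is base point free, $w=0$. So any nonzero functional will do.

In case (2), view $\sigma\in\Lambda^{p+1}\overline V$ as an alternating polynomial in $p+1$ variables. Fix distinct numbers $z_1,\ldots,z_p$, different from the $t_i$, and set
\begin{equation*}
    F_\sigma(t):=\frac{\sigma(t,z_1,\ldots,z_p)}{(t-z_1)\cdots(t-z_p)}.
\end{equation*}
As $\sigma$ varies, $F_\sigma$ runs through all polynomials of degree at most $e-p$. Put $\lambda_i:=\prod_{l\ne i}(t_i-t_l)^{-1}$, and define
\begin{equation*}
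    \varphi(\sigma\otimes w):=\sum_{i=1}^m\lambda_iF_\sigma(t_i)\,w_i.
\end{equation*}
A cycle $\sum\sigma\otimes w$ satisfies $\sum\sigma(t_i,z_1,\ldots,z_p)w_i=0$ for each $i$, so $\varphi$ vanishes on cycles. By Lagrange interpolation, $\sum_i\lambda_if(t_i)=0$ for every polynomial $f$ of degree at most $m-2=2e-p$. Thus the space of $w\in\Cb^m$ with $\varphi(\sigma\otimes w)=0$ for all $\sigma$ contains $\overline V$. It has dimension $m-(e-p+1)=e+1$, so it equals $\overline V$. Hence $\varphi$ induces the required functional.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}
For (1), Green's theorem shows that $W$ satisfies $N_{p+c}$. With $k=p+c+1$, the hypotheses say that $V$ is $(k-1)$-very ample and that $d\ge2g+k+c$. By Theorem \ref{thm:eval}(1) and Proposition \ref{prop:criterion}, we get $K_{p,j}(R_V,V)=0$ for $j\ge2$. The hypotheses persist when $p$ is lowered, so $V$ satisfies $N_p$.

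For (2), let $s:=\rk(q)\le d-2g$ and $V:=\ker q$. For $a\le s$, all divisors of degree $a$ impose independent conditions on $W$. The union of their spans is therefore closed and irreducible, and it is the set of points of rank at most $a$. So $q$ lies in the span of no divisor of degree $s-1$, which means that $V$ is $(s-2)$-very ample. Part (1), with $c=1$ and $p=s-3$, shows that $V$ satisfies $N_{s-3}$. In particular, $R_V$ is the coordinate ring of $C_q$. On the other hand, $q$ lies in the span of a divisor $\Gamma$ of degree $s$. For this divisor, $\dim\overline V=s-1$ and $\dim\overline W=s$. By Lemma \ref{lemma:obstruction}(1), property $N_{s-2}$ fails. This proves \eqref{eq:index}.

Secant varieties of curves have the expected dimension, so every point has rank at most $\lfloor(d-g)/2\rfloor+1$. This is at most $d-2g$ when $d\ge3g+1$, which completes the proof of (2).

We turn to optimality. Let $\Gamma$ and $\overline V\subsetneq\overline W$ be as in Lemma \ref{lemma:obstruction}(2), and let $V\subset W$ be the preimage of $\overline V$. We claim that $V$ is $e$-very ample if $H^0(L(-\Gamma))$ is. Indeed, let $Y$ have degree $e+1$. Then $V$ surjects onto $H^0(L|_{Y\cap\Gamma})$ by interpolation, and its subspace $H^0(L(-\Gamma))$ surjects onto the kernel of $H^0(L|_Y)\to H^0(L|_{Y\cap\Gamma})$. By the lemma, such a $V$ fails $N_p$. We make two choices.
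\begin{enumerate}
    \item Let $e=p+c$, so that $m=p+2c+2$. Take $C$ of gonality greater than $e+1$, so that $H^0(K)$ is $e$-very ample, and take $L=K(\Gamma)$. By the residue theorem, $\overline W$ is a hyperplane whose equation involves every coordinate. We can therefore trivialize $L|_\Gamma$ so that $\overline W$ consists of the values of polynomials of degree at most $m-2$. Then $V$ is $(p+c)$-very ample of codimension $c$, and $\deg L=2g+p+2c$.
    \item Let $e=p+c-1$, so that $m=p+2c$. Take any $C$, and any $L$ of sufficiently large degree. Then $\overline W=\Cb^m$, and $V$ is $(p+c-1)$-very ample of codimension $c$.\qed
\end{enumerate}

\subsubsection*{Proof of Theorem \ref{thm:other}}
For (1), set $L:=\Oc_X(d)$, $V:=\ker q$ and $k:=p+2$. Suppose first that $q$ has cactus rank $s\le k$. Then $s\ge2$, because $q\notin X$. A subscheme $\Gamma$ of length $s$ whose span contains $q$ imposes independent conditions on forms of degree $d$. Lemma \ref{lemma:obstruction}(1) shows that $N_{s-2}$ fails, and hence so does $N_p$.

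For the converse, we check by Green's regularity argument that $W$ satisfies $N_{p+1}$. Let $M$ be the kernel of $S_d\otimes\Oc_{\Pb^n}\to\Oc_{\Pb^n}(d)$. The defining sequence shows that $M$ is $1$-regular, and $\Oc_X$ is $(m-1)$-regular. Regularity is subadditive under tensor product with a vector bundle \cite[Proposition 1.8.9]{PAG}, so $M^{\otimes i}\otimes\Oc_X$ is $(i+m-1)$-regular. The kernel $M_L$ of $W\otimes\Oc_X\to L$ is a direct summand of $M|_X$. Since $d\ge k+m$, we get
\begin{equation*}
    H^1(X,\Lambda^{i+1}M_L\otimes L^{j-1})=0\quad\text{for } i\le p+1\text{ and } j\ge2.
\end{equation*}
This group contains $K_{i,j}(R,W)$, so $W$ satisfies $N_{p+1}$. If $q$ has cactus rank at least $p+3$, then Theorem \ref{thm:eval}(2) and Proposition \ref{prop:criterion} apply to each of $0,\ldots,p$. Thus $V$ satisfies $N_p$.

For (2), a general canonical curve of genus $g\ge4p+8$ satisfies $N_{p+1}$, by fact (b) above and semicontinuity. Theorem \ref{thm:eval}(3) shows that $\ep_k$ is onto for $2\le k\le p+2$ and a general center. Proposition \ref{prop:criterion} now gives $N_p$.\qed

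\end{document}
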